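\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\E{{\mathbb E}}
\def\bH{{\mathbf H}}\def\bK{{\mathbf K}}\def\eps{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}
\title[Separability over elementary abelian groups]{On the separability problem for S-rings over elementary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Weisfeiler--Leman dimension of a primitive antisymmetric S-ring over an elementary abelian group of order $p^d$ is bounded in terms of $d$ alone. No schurity is assumed. It follows that for fixed $d$, isomorphism of Cayley tournaments over such groups can be tested in polynomial time without a Cayley representation being given. We also prove that the Weisfeiler--Leman dimension of all vertex-transitive graphs of order $p^2$ is bounded by an absolute constant.
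\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite abelian group, partitioned into {\it basic sets} so that $\{0\}$ is one of them and $-X$ is basic whenever $X$ is. If the sums of these sets span a subring $\cA$ of $\Z G$, then $\cA$ is called an {\it S-ring} over $G$. We view it as a colored complete graph: the color of a pair $(x,y)$ is the basic set $c(y-x)$ that contains $y-x$. The S-ring is {\it separable} if its structure constants determine this graph up to isomorphism.

Evdokimov and Ponomarenko \cite{EP15} showed that within the class of circulant S-rings, all S-rings over cyclic $p$-groups are separable. An analog for $C_p\times C_{p^k}$ with $p\le 3$ is due to Ryabov \cite{Ry}. For large $p$ the statement already fails over $C_p\times C_p$. There, every partition of the $p+1$ subgroups of order $p$ gives an S-ring, whose structure constants record only the sizes of the parts. Most of these S-rings are not {\it schurian}, that is, do not come from a permutation group (cf.~\cite{HHP}).

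The meaningful question is therefore how many points the invariants must involve. The {\it WL-dimension} of a colored graph is the least $m$ for which the $m$-dimensional Weisfeiler--Leman algorithm distinguishes it from every nonisomorphic colored graph; for the relation to separability see \cite{EP99,CP}. The dimension is at most~$3$ for circulant graphs of prime power order \cite{P22}, and is unbounded for general circulant graphs~\cite{WRP}. Both results rest on a structure theory of circulant S-rings. No such theory is available over $V=\F_p^d$, and in this paper we bound the dimension without one.

An S-ring over $V$ is {\it primitive} if each basic set other than $\{0\}$ spans $V$. A set $X$ is {\it rational} if $tX=X$ for all $t\in\F_p^*$. We say that an S-ring is {\it irrational} if $\{0\}$ is its only rational basic set. This holds for every {\it antisymmetric} S-ring, in which $X\ne-X$ for all basic $X\neq\{0\}$. Denote by $C^k$ the first-order logic with counting quantifiers and $k$ variables; it has the power of the $(k-1)$-dimensional algorithm \cite{CFI}. A colored graph is {\it $k$-rigid} if, after $k$ suitable points are named, each point is defined by a $C^k$-formula. The WL-dimension of such a graph is $O(k)$. If it has $n$ points, its isomorphisms onto any other graph can be listed in time $n^{O(k)}$, by trying all images of the named points.

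\begin{theorem}\label{main}
For every $d$ there exists $k$ such that for all primes $p$, every primitive irrational S-ring over $\F_p^d$ is $k$-rigid. In particular, its WL-dimension is bounded in terms of $d$.
\end{theorem}

Bounds of this kind were known for cyclotomic schemes \cite{EP02}, which cover the case $d=1$, and for schurian primitive antisymmetric schemes \cite{P11}. Theorem~\ref{main} applies, for example, to all skew Hadamard difference sets in $\F_p^d$, of which there are exponentially many already for $d=3$ \cite{M}. For odd $d$ it applies to all conference graphs that are Cayley graphs over $\F_p^d$.

For $d=2$ we can drop both assumptions on the S-ring. Here and below, graphs may be directed.

\begin{theorem}\label{square}
The WL-dimension of the S-rings over $C_p\times C_p$, and of the vertex-transitive graphs of order $p^2$, is bounded by a constant independent of the prime $p$.
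\end{theorem}

Polynomial-time isomorphism tests are known for circulant tournaments \cite{P92} and for schurian tournaments \cite{P11}. For unions of parallel classes of a Desarguesian plane there are such tests when the field has bounded degree and the coordinates are supplied~\cite{MPY}. Recent general algorithms take time $n^{o(\log n)}$ for arbitrary graphs \cite{GI} and $n^{O(\log\log n)}$ for strongly regular ones \cite{SRG}. Applying Theorem~\ref{main} to the primitive sections of an S-ring, we obtain the following.

\begin{theorem}\label{alg}
Let $d$ be fixed. Given a tournament $T$ isomorphic to a Cayley tournament over $\F_p^d$, and an arbitrary tournament $T'$, one can test in polynomial time whether $T\cong T'$. The input consists of the two adjacency matrices only.
\end{theorem}

The proofs begin with a minimal subspace $U$ that can be defined by boundedly many variables and points. In Section~\ref{shom} we show that translates of suitable functions on $U$ are almost uncorrelated. After naming a few random points, the pairs of points not yet distinguished then form a set that is sparse on every algebraic variety. On the other hand, the support of a matrix commuting with the S-ring has to be dense on some variety. Comparing these facts makes $U$ rigid (Sections~\ref{spol} and~\ref{smin}), and Section~\ref{scrit} passes from $U$ to $V$.

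The use of polynomials modulo $p$ in this area goes back to R\'edei and Wielandt, see~\cite{DKM}. Other borrowed tools are credited where they appear. We do not compute the constants, and we leave open whether the WL-dimension of all S-rings over $\F_p^d$ is bounded when $d\ge3$.

\section{Auxiliary statements on S-rings}

\subsection{Multipliers and duality}
Throughout, $V=\F_p^d$, $n=p^d$, and $\zeta=e^{2\pi i/p}$. The characters of $V$ are written as $x\mapsto\zeta^{\xi\cdot x}$. Denote by $\Gamma$ the group of maps $x\mapsto tx+a$ with $t\in\F_p^*$ and $a\in V$. By Schur's theorem on multipliers \cite[Theorem~23.9]{Wi}, the group $\F_p^*$ permutes the basic sets of any S-ring $\cA$ over $V$. Thus $\Gamma$ permutes the colors.

Two characters lie in the same {\it dual basic set} if they agree on $\cA$. These sets correspond to the primitive idempotents of $\cA\otimes\mathbb C$. Computing the trace of a generator of $\F_p^*$ on this algebra in the two bases shows that it fixes as many dual basic sets as basic sets. Hence
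\begin{equation}\label{half}
\text{if $\cA$ is irrational, all basic and dual basic sets have size at most $n/2$.}
\end{equation}

\subsection{Asymptotic conventions}
Theorems~\ref{main} and~\ref{square} are trivial for bounded $p$. It therefore suffices to take a sequence of S-rings with $d$ fixed and $p\to\infty$, and to find a bound valid for infinitely many of its terms. We fix such a sequence $\cA$ and a nonprincipal ultrafilter on its index set. All objects depend on the index, {\it constants} do not, and an assertion is meant to hold on a set of indices in the ultrafilter.

A quantity is {\it negligible} if its absolute value is at most $p^{-\eps}$ for some constant $\eps>0$, and {\it substantial} otherwise. If a quantity is negligible for every choice of some object, then so is its maximum, since the worst choice can be made at each index. The same applies to substantial quantities and minima. We use this without further mention. A {\it bounded} function is one of absolute value at most~$1$.

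\subsection{Definability}
A function on $V^m$ is {\it definable} if, for some constant $k$ and some $k$ named points (the {\it parameters}), it takes equal values on tuples that satisfy the same $C^k$-formulas. A set is definable if its indicator is. A subset of $V$ is {\it rigid} if all its points are definable with the same $k$ and the same parameters.

Definability is preserved by boundedly many pointwise operations, substitutions of points, and summations over a variable. It is also preserved by $\Gamma$, and so is rigidity. For fixed $k\ge3$ and fixed parameters, the definable matrices form an algebra closed under transposition and entrywise multiplication. These operations may thus be repeated any number of times.

Let $U$ be a definable subspace. A function $f$ on $U$ is {\it admissible} if $f(y-x)$ is a definable function on $U\times U$. A subset of $U$ is admissible if its indicator is, and an S-ring over $U$ is admissible if its coloring is. By the previous paragraph, the level sets of an admissible function generate an admissible S-ring.

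\begin{lemma}\label{subspace}
For each constant $0<\eps\le1$ there is a constant $\eps'>0$ with the following property. Let $U$ be a definable subspace, $X\subset U\setminus\{0\}$ a rational admissible set, and $N\ne0$ a subspace of $U$ such that
$$
|X\cap N|\ge p^{-\eps'}|N|\quad\text{and}\quad |X\cap(z+N)|\le p^{-\eps}|N|\ \text{ for all } z\in U\setminus N.
$$
Then $N$ is definable.
\end{lemma}
\begin{proof}
Put $j=\lceil(d+1)/\eps\rceil$, $\eps'=\eps/(4j+4)$ and $\alpha=|X\cap N|/|N|$. Let $B$ be the intersection of the sets $a_i+X$ for independent random $a_1,\dots,a_j\in N$. Then $\E|B\setminus N|\le1/p$ and $\E|B\cap N|=\alpha^j|N|$. So for some choice, the definable set $B$ lies in $N$ and has density at least $\alpha^j/2$ there. The set
$$
B^+=\{z\in U:\ |B\cap(z+X)|>p^{-\eps}|N|\}
$$
is again definable and contained in $N$.

Since $X$ is rational, each nontrivial eigenvalue of the Cayley graph of $X\cap N$ on $N$ occurs at least $p-1$ times. Its square is therefore at most $|N|^2/(p-1)$, and
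$$
\sum_{z\in N}\bigl(|B\cap(z+X)|-\alpha|B|\bigr)^2\le |N|^3/(p-1).
$$
As $\alpha|B|\ge p^{-\eps/4}|N|/2$, the set $B^+$ misses only $O(p^{-1/2}|N|)$ points of $N$. Every $z\in N$ has $\alpha|N|$ neighbors in $N$, so $(B^+)^+=N$.
\end{proof}

A nonzero definable subspace is {\it minimal} if it contains no smaller one.

\begin{corollary}\label{dense}
In a minimal subspace $U$, every nonempty rational admissible set $X\subset U\setminus\{0\}$ has substantial density.
\end{corollary}
\begin{proof}
Take $N\le U$ of the largest dimension in which $X$ has substantial density. Then $N\ne0$ by rationality. For $z\in U\setminus N$, the subspace $N+\grp z$ contains at least $(p-1)|X\cap(z+N)|$ points of $X$, so $|X\cap(z+N)|/|N|$ is negligible. By Lemma~\ref{subspace} the subspace $N$ is definable, and hence equals $U$.
\end{proof}

\section{Homogeneous functions}\label{shom}

\subsection{Box norms}
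For a complex function $f$ on a subspace $U$, put $\Delta_hf(x)=f(x)\overline{f(x+h)}$. For a tuple $h$, let $\Delta_h$ be the composition of these operators. Given a list $\bH=(H_1,\dots,H_m)$ of subspaces of $U$, the Gowers box norm is defined by
$$
\|f\|_{\bH}^{2^m}=\E_{x\in U}\,\E_{h\in H_1\times\dots\times H_m}\Delta_hf(x).
$$
We write $U[m]$ for the list of $m$ copies of $U$, and $\|f\|_m$ for $\|f\|_{U[m]}$. For a second list $\bK$ of length $l$, the definition gives
\begin{equation}\label{ind}
\|f\|_{\bH,\bK}^{2^{m+l}}=\E_{k\in K_1\times\dots\times K_l}\|\Delta_kf\|_{\bH}^{2^m}.
\end{equation}
If $b_i$ is bounded and does not depend on $u_i$, then $m$ applications of the Cauchy--Schwarz inequality give the standard estimate
\begin{equation}\label{CS}
\Bigl|\E_x\E_{u\in H_1\times\dots\times H_m}f(x+u_1+\dots+u_m)\prod_{i=1}^mb_i(x,u)\Bigr|\le\|f\|_{\bH}.
\end{equation}
Let $f_i$ be bounded, $v_i\in U$, and $\psi$ a function on $\F_p$. Substituting $(x-\sum u_iv_i,\,t+\sum u_i)$ for $(x,t)$, where $u_i\in\F_p$, we deduce from~\eqref{CS} that
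\begin{align}
\Bigl|\E_{x,t}f(x)\prod_{i=1}^m f_i(x+tv_i)\Bigr|&\le\|f\|_{\grp{v_1},\dots,\grp{v_m}},\label{CS1}\\
\Bigl|\E_{x,t}\psi(t)\prod_{i=1}^m f_i(x+tv_i)\Bigr|&\le\|\psi\|_m.\label{CS2}
\end{align}
The second inequality is the anti-uniformity of correlation sequences, cf.~\cite{Fr}.

A random subspace of $U$ is {\it spread} if it lies in any given hyperplane of $U$ with probability at most $p^{-1/2}$. The next lemma is a form of the concatenation theorem of Tao--Ziegler \cite{TZ} and Kuca \cite{Ku}. We include its short proof.

\begin{lemma}\label{concat}
For $a\ge1$ and $m\ge0$ there is $b=b(a,m,d)$ with the following property. Let $f$ be bounded, and let $\bH$ be a list of $m$ spread subspaces, not necessarily independent. If $\E\|f\|_{U[a],\bH}$ is substantial, then so is $\|f\|_b$.
\end{lemma}
\begin{proof}
Let $(H,\bK)$ be a random list with $\bK$ of length $l\ge1$, and let $(H',\bK')$ be an independent copy. We first show that
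\begin{equation}\label{double}
\bigl(\E\|f\|_{H,\bK}^{2^{l+1}}\bigr)^2\le\E\|f\|^2_{H+H',\bK,\bK'}.
\end{equation}
We have $\|f\|_{H,\bK}^{2^{l+1}}=\E_xf(x)D(x)$, where
$$
D(x)=\E_{h\in H}\overline{f(x+h)}\ \E_k\prod_{0\ne\omega\in\{0,1\}^l}b_{h,\omega}(x+\omega\cdot k)
$$
with bounded $b_{h,\omega}$. So the left side of~\eqref{double} is at most $\E\,\E_xD(x)\overline{D'(x)}$. Fix $h,h'$, and replace $x$, $k_i$, $k_i'$ by $x+\sum u_i+\sum u'_i$, $k_i-u_i$, $k'_i-u'_i$, where $u_i\in K_i$ and $u'_i\in K'_i$. Each factor with $\omega\ne0$ becomes independent of one of the new variables. By~\eqref{CS}, the term for $h,h'$ is at most $\|\Delta_{h'-h}f\|_{\bK,\bK'}$. Now~\eqref{double} follows from~\eqref{ind} and H\"older's inequality.

We use induction on $m$, the case $m=0$ being trivial. Applied to the functions $\Delta_kf$ in~\eqref{ind}, the inductive hypothesis remains valid when an independent random list $\bK$ is appended to both norms and the expectation over $\bK$ is taken.

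Apply~\eqref{double} $d$ times, starting with $H=H_1$. The resulting norm has substantial expectation. Its list consists of copies of $U$, of $2^d$ independent copies of $(H_2,\dots,H_m)$, and of the sum of $2^d$ independent copies of $H_1$. This sum equals $U$ except with probability at most $dp^{-1/2}$, so we may replace it by $U$. It remains to remove the copies of $(H_2,\dots,H_m)$ one at a time by the inductive hypothesis.
\end{proof}

\subsection{Correlations}
A function $F$ on $U$ is {\it homogeneous} if it is bounded and $F(tx)=\theta(t)F(x)$ for some character $\theta$ of $\F_p^*$, possibly the trivial one.

\begin{lemma}\label{gowers}
If $F$ is homogeneous with mean zero, then $\|F\|_m$ is negligible for every constant $m$.
\end{lemma}
\begin{proof}
Clearly $\|F\|_1=0$. For $h\in U^{m-1}$, put $a(h,\xi)=\E_x\Delta_hF(x)\zeta^{\xi\cdot x}$. By Parseval's identity,
$$
\|F\|_{m+1}^{2^{m+1}}=\E_h\sum_\xi|a(h,\xi)|^4\le\|F\|_m^{2^m}+\max_{h,\ \xi\ne0}|a(h,\xi)|^2.
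$$
So it suffices to show that $a(h,\xi)$ is negligible for every nontrivial character $\xi$ of $U$. By homogeneity, for all $t\ne0$ we have
$$
|a(h,\xi)|^2=|a(th,\xi/t)|^2=\E_y\,\psi_y(t)\,\E_x\Delta_{th}\Delta_yF(x),\qquad\psi_y(t)=\zeta^{-\xi\cdot y/t}.
$$
Put $\psi_y(0)=0$ and average over $t$. By~\eqref{CS2} we get $|a(h,\xi)|^2\le2\E_y\|\psi_y\|_M$, where $M=2^{m-1}$. Now $\E_y\|\psi_y\|_M^{2^M}$ is the proportion of $(t,\tau)\in\F_p\times\F_p^M$ at which
$$
\sum_{\omega\in\{0,1\}^M}\frac{(-1)^{|\omega|}}{t+\omega\cdot\tau}
$$
is defined and vanishes. This rational function is nonzero, because its summands have distinct poles. The proportion is therefore $O(1/p)$.
\end{proof}

\begin{theorem}\label{corr}
Let $U$ be a minimal subspace, and let $F_0,\dots,F_m$ be admissible homogeneous functions on it, where $m$ is constant and $F_0$ has mean zero. Then
$$
K(s)=\E_{x\in U}\prod_{i=0}^mF_i(s_i+x)
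$$
is negligible for all distinct points $s_0,\dots,s_m\in U$.
\end{theorem}
\begin{proof}
Assume $m\ge1$. Let $\eta$ be the maximum of $|K|$ over tuples of distinct points, and $R$ the set where it is attained. This set is definable, and invariant under the translations and dilations of $U$. Choose $s\in R$ uniformly and put $v_i=s_i-s_0$.

For $i\ge1$, the distribution of $v_i$ is an admissible function invariant under dilations and vanishing at $0$. By Corollary~\ref{dense} it attains its maximum on a set of substantial density $\beta$. This maximum is then at most $1/(\beta|U|)$, and so $\grp{v_i}$ is spread.

For every $t\ne0$ we have
$$
\eta^2=|K(ts)|^2=\E_y\E_x\Delta_yF_0(x)\prod_{i=1}^m\Delta_yF_i(x+tv_i),
$$
and for $t=0$ the right side is nonnegative. By~\eqref{CS1} and~\eqref{ind}, it follows that $\eta^2\le2\|F_0\|^2_{U,\grp{v_1},\dots,\grp{v_m}}$. Lemmas~\ref{concat} and~\ref{gowers} now show that $\eta$ is negligible.
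\end{proof}

\section{Rich varieties}\label{spol}

In this section $N$ is a constant, and varieties lie in the affine $N$-space over $\overline{\F}_p$. We use B\'ezout's inequality and its standard consequence that an irreducible variety $Y$ has at most $\deg Y\cdot p^{\dim Y}$ points in $\F_p^N$. We say that $Y$ is {\it $\delta$-rich} for a set $S\subset\F_p^N$ if it is irreducible, $\dim Y\ge1$, and
$$
|S\cap Y|\ge\delta\deg Y\cdot p^{\dim Y}.
$$
A function $\varphi:\F_p^N\to\F_p$ has {\it strength} $m$ if $\sum_z\varphi(z)f(z)=0$ for all polynomials $f$ of degree less than $m$.

\begin{lemma}\label{moments}
Let $0<\eps\le1/2$. If the Fourier transform of $\varphi:\F_p^N\to\Z$ has at least $\eps p^N$ zeros, then $\varphi\bmod p$ has strength $\eps p$.
\end{lemma}
\begin{proof}
Suppose not, and let $m<\eps p$ be the least degree of a polynomial with nonzero sum. Put $\pi=\zeta-1$ and expand $\zeta^t=\sum_i\binom ti\pi^i$. Since $\pi^{p-1}$ divides $p$ and $m<p-1$, we obtain
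$$
m!\sum_z\varphi(z)\zeta^{\xi\cdot z}\equiv\pi^mP(\xi)\pmod{\pi^{m+1}},\qquad P(\xi)=\sum_z\varphi(z)(\xi\cdot z)^m.
$$
Modulo $p$, the form $P$ is nonzero of degree $m$. It thus has at most $mp^{N-1}<\eps p^N$ zeros, a contradiction.
\end{proof}

The following fact is classical.

\begin{lemma}\label{isolated}
Let $Y$ be the zero set of some polynomials of degree at most $m$, and let $z$ be an isolated point of $Y$. Then some polynomial of degree at most $Nm$ vanishes on $Y\setminus\{z\}$ but not at $z$.
\end{lemma}
\begin{proof}
The point $z$ is an isolated zero of $N$ general linear combinations $f_1,\dots,f_N$ of the given polynomials. Let $A$ be the local ring of $\overline{\F}_p[y]/(f_1,\dots,f_N)$ at $z$. Write $f_i(x)-f_i(y)=\sum_ja_{ij}(x,y)(x_j-y_j)$ with $\deg a_{ij}<m$, and put $D=\det(a_{ij})$.

If $x\in Y\setminus\{z\}$, then $D(x,y)(x_j-y_j)=0$ in $A$ for all $j$. Some $x_j-y_j$ is a unit, so $D(x,y)=0$ in $A$. On the other hand, $D(z,y)$ is the determinant expressing the regular sequence $(f_i)$ through the local coordinates $y_j-z_j$. It generates the socle of $A$ (see \cite[Section~2.3]{BH}), and so is nonzero. Take a linear form $\lambda$ on $A$ with $\lambda(D(z,\cdot))\ne0$. The polynomial $x\mapsto\lambda(D(x,\cdot))$ is as required.
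\end{proof}

The next two lemmas are in the spirit of the polynomial method over varieties~\cite{Wa}.

\begin{lemma}\label{rich}
For each constant $\eps>0$ there is a constant $\delta>0$ such that the support $S$ of any nonzero function of strength $\eps p$ has a $\delta$-rich variety.
\end{lemma}
\begin{proof}
Put $m_0=\lfloor\eps p/(N+1)^{N+1}\rfloor$ and $m_k=(N+1)^km_0$. Let $B_k$ be the zero set of all polynomials of degree at most $m_k$ that vanish on $S$. Then $B_0\supset\dots\supset B_N\supset S$. Since $Nm_N<\eps p$, Lemma~\ref{isolated} shows that no point of $S$ is isolated in $B_N$.

Thus for each $z\in S$, two consecutive ones among the local dimensions $\dim_zB_k$ are equal and positive. So there are $k<N$ and $s\ge1$ such that the union $Y$ of the common $s$-dimensional components of $B_k$ and $B_{k+1}$ contains at least $|S|/N^2$ points of $S$. Let $e$ be the sum of the degrees of these components.

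A general fiber of a general linear projection onto the $s$-space meets $Y$ in $e$ points, all isolated in the fiber of $B_k$. Choose $\binom{m_k+s}s$ such fibers over points at which polynomials of degree at most $m_k$ take arbitrary values. By Lemma~\ref{isolated} applied in the fibers, polynomials of degree at most $m_k+Nm_k=m_{k+1}$ take arbitrary values at the resulting points of $Y$. But their values on $B_{k+1}$ are determined by their values on $S$. Hence
$$
N^2|S\cap Y|\ge|S|\ge e\binom{m_k+s}{s}\ge e\,m_0^s/s!,
$$
and some component of $Y$ is $\delta$-rich for a constant $\delta>0$.
\end{proof}

\begin{lemma}\label{cuts}
Let $\Omega\subset\F_p^N$, let $0<\eps,\delta<1$ be constants, and let $\Xi$ be a random subset of $\F_p^N$. Suppose that for every $T\subset\Omega$ with $|T|\ge p^{1/4}$, the probability that $|T\cap\Xi|>(1-\eps)|T|$ is negligible. Then the intersection of $\Omega$ with a bounded number of suitable values of $\Xi$ has no $\delta$-rich variety.
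\end{lemma}
\begin{proof}
Fix an integer $K>N/\delta$. On any $T\subset\F_p^N$, the polynomials of degree at most $Np/K$ span a space of dimension at least $|T|/K^N$ (cf.~\cite{NW}). Indeed, the ideal of $T$ has $|T|$ standard monomials. They are independent on $T$, closed under taking divisors, and have exponents less than $p$. Dividing all exponents by $K$ and rounding down is at most $K^N$-to-one.

For $s=N,\dots,0$ we construct a set $S_s$, the intersection of $\Omega$ with boundedly many values of $\Xi$, and a family $\cY_s$ of irreducible $s$-dimensional varieties of total degree at most $p^{N-s}$. Every $\delta$-rich variety for $S_s$ will lie in a member of $\cY_s$, so $S_0$ will be the required set. We start with $S_N=\Omega$ and the whole space.

Let $s\ge1$, $Y\in\cY_s$ and $T=S_s\cap Y$. If $|T|<p^{1/2}$, then $Y$ contains no rich variety and we discard it. Otherwise, intersect $T$ with independent copies of $\Xi$. As long as $|T|/K^N$ points remain, each copy removes an $\eps$-fraction of them, except with negligible probability. So a sufficiently large constant number of copies leaves fewer than $|T|/K^N$ points, except with probability at most $p^{-N}$. We can therefore choose these copies to work for all $Y$ at once. This defines $S_{s-1}$.

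By the first paragraph, some polynomial $f$ of degree at most $Np/K<\delta p$ vanishes on $S_{s-1}\cap Y$ but not on $Y$. If $Y'\subset Y$ is $\delta$-rich for $S_{s-1}$, then $f$ vanishes on $Y'$, since otherwise $|S_{s-1}\cap Y'|\le\deg f\cdot\deg Y'\cdot p^{\dim Y'-1}$. Thus the components of the sets $Y\cap\{f=0\}$ can be taken as $\cY_{s-1}$.
\end{proof}

\section{Minimal subspaces}\label{smin}

\begin{theorem}\label{core}
Let $U$ be a minimal subspace, $\cB$ an admissible S-ring over it, and $0<\eps\le1/2$ a constant. Suppose that
\begin{enumerate}
\item all dual basic sets of $\cB$ have size at most $(1-\eps)|U|$;
\item there are homogeneous functions $F_1,\dots,F_l$ with mean zero and disjoint supports, constant on the basic sets of $\cB$, such that $1/l$ is substantial and their sum $F$ satisfies $|F(x)|\ge\eps$ for all $x\ne0$.
\end{enumerate}
Then $U$ is rigid.
\end{theorem}
\begin{proof}
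Let $\Omega\subset U\times U$ be the complement of the diagonal. For random $a\in U$, let $\Xi_a$ consist of the pairs $(x,y)$ for which $x-a$ and $y-a$ lie in the same basic set of~$\cB$. Given $T\subset\Omega$ with $|T|\ge p^{1/4}$, put
$$
g(a)=\E_{(x,y)\in T}F(x-a)\overline{F(y-a)}.
$$
If $|T\cap\Xi_a|>(1-\eps^2/4)|T|$, then $|g(a)|\ge\eps^2/2$.

Expand $\E_a|g(a)|^2$ as an average over pairs $(x,y),(x',y')\in T$. Unless $\{x,y\}=\{x',y'\}$, one of the four points occurs only once. Multiplying together the factors at coinciding points, we write the corresponding term as a sum of $l^4$ correlations covered by Theorem~\ref{corr}. Thus $\E_a|g(a)|^2$ exceeds $2/|T|$ by at most a negligible amount, and is itself negligible.

So Lemma~\ref{cuts} applies. Together with Lemma~\ref{rich}, it gives boundedly many points $a_i$ such that $S=\Omega\cap\bigcap_i\Xi_{a_i}$ contains the support of no nonzero function of strength $\eps p/2$.

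Let $\cM$ be the $\Q$-algebra generated by the adjacency matrices of $\cB$ and the diagonal indicator matrices of the sets $a_i+X$, where $X$ is basic. Let $Z$ be an integer matrix commuting with $\cM$. Off the diagonal, $Z$ is supported on $S$. It also preserves the common eigenspaces of $\cB$, so
$$
\sum_{x,y}Z(x,y)\zeta^{\eta\cdot y-\xi\cdot x}=0
$$
whenever $\xi$ and $\eta$ lie in different dual basic sets. By condition~(1) and Lemma~\ref{moments}, the function $Z\bmod p$ has strength $\eps p$. For every linear form $\lambda$ on $U$, the function $\lambda(x-y)Z(x,y)$ then has strength $\eps p/2$ and is supported on $S$, so it vanishes modulo~$p$. Hence $Z\bmod p$ is diagonal. It commutes with the all-one matrix, and so is scalar.

The integer matrices commuting with $\cM$ form a direct summand of the lattice of all integer matrices. Its rank equals the dimension of its reduction modulo $p$, which is $1$. The algebra $\cM$ is closed under transposition, hence semisimple. By the double centralizer theorem it is the full matrix algebra. All its elements are definable with the same $k$ and the same parameters, so $U$ is rigid.
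\end{proof}

\begin{corollary}\label{irr}
A minimal subspace carrying an admissible irrational S-ring is rigid.
\end{corollary}
\begin{proof}
Condition~(1) holds with $\eps=1/2$ by~\eqref{half}. In each $\F_p^*$-orbit of basic sets other than $\{0\}$, choose a set $X$, and choose a character $\theta\ne1$ trivial on its stabilizer. Let $F_X$ equal $\theta(t)$ on $tX$, and zero outside these sets. The supports of these functions partition $U\setminus\{0\}$, and have substantial density by Corollary~\ref{dense}. So condition~(2) holds too.
\end{proof}

\section{Reduction to minimal subspaces}\label{scrit}

For $v\in V$, let $\rho(v)$ be the proportion of $z\in V$ with $c(z)\ne c(z+v)$. The function $\rho$ is subadditive and invariant under dilations. It is constant on basic sets, because $n(1-\rho(v))$ is a sum of structure constants. Therefore
\begin{equation}\label{rho}
\text{if $c(v)$ spans $V$, then}\quad d\rho(v)\ge\max_w\rho(w)\ge\E_w\rho(w)\ge1-\max_X|X|/n,
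\end{equation}
where $X$ runs over the basic sets.

\begin{theorem}\label{crit}
Suppose that $\rho(v)$ is substantial for all $v\ne0$, and that every minimal subspace is rigid. Then $V$ is rigid.
\end{theorem}
\begin{proof}
For a constant $k$ and a tuple $a\in V^k$, the {\it classes over $a$} are the classes of points that satisfy the same $C^k$-formulas with parameters $a$. Call a pair of real numbers $(\beta,\delta)$ {\it attainable} if, for some $k$ and $a$, the classes of size at most $p^\beta$ cover at least $p^{-\delta}n$ points. Let $\alpha\in[0,d]$ be the infimum of those $\beta$ for which $(\beta,\delta)$ is attainable for all $\delta>0$. For each $\gamma>0$, fix $\delta(\gamma)>0$ such that $(\alpha-\gamma,\delta(\gamma))$ is not attainable.

Choose $\gamma>0$ sufficiently small in terms of $d$ and $\delta(1/2)$, and then put $\delta=\min\{\gamma,\delta(\gamma)\}/3$. The constants implied in $O(\gamma)$ below depend only on $d$.

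{\it Step 1. Averaging over parameters.} Take $k$ witnessing that $(\alpha+\gamma,\delta)$ is attainable, and call a class {\it small} if its size is at most $p^{\alpha+\gamma}$. Let $\cT$ be the set of all $a\in V^k$ over which the small classes cover at least $p^{-\delta}n$ points. This set is $\Gamma$-invariant. It is also definable, since lying in one class over $a$ is a definable property of $(a,x,y)$.

Let $\sigma(v)$ be the probability, for uniform $a\in\cT$, that $0$ and $v$ lie in the same small class. The function $\sigma$ is admissible, positive definite and invariant under dilations. We claim that
\begin{equation}\label{sums}
\sum_v\sigma(v)\le p^{\alpha+\gamma}\quad\text{and}\quad\sum_v\sigma(v)^2\ge p^{\alpha-2\gamma}.
\end{equation}
The first inequality is clear. For two independent tuples, both classes of $0$ are small with probability $\sigma(0)^2\ge p^{-2\delta}$. By the choice of $\delta(\gamma)$ and translation invariance, they intersect in at most $p^{\alpha-\gamma}$ points with probability at most $p^{-3\delta}$. This gives the second inequality.

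{\it Step 2. Finding a subspace.} We find a subspace $N$ such that
\begin{equation}\label{N}
|N|\le p^{\alpha+O(\gamma)}\quad\text{and}\quad\sum_{v\in N}\sigma(v)^2\ge p^{\alpha-O(\gamma)}.
\end{equation}
Suppose that $N$ satisfies the second inequality, as $V$ does. By H\"older's inequality and~\eqref{sums}, we have $M:=\sum_N\sigma^4\ge p^{\alpha-O(\gamma)}$. The transform $\tau(\xi)=\sum_{v\in N}\sigma(v)^2\zeta^{\xi\cdot v}$ is nonnegative, with mean at most $1$ and mean square $M$.

If $\tau(0)^2/|N|\ge M/2$, then the first inequality in~\eqref{N} holds. Otherwise $\tau(\xi)\ge M/2$ for some nontrivial character $\xi$ of $N$. By dilation invariance, $\tau(\xi)$ is at most the sum of $\sigma^2$ over $\ker\xi$, so we may replace $N$ by $\ker\xi$. After at most $d$ steps we reach~\eqref{N}. In particular, $|N|\ge p^{\alpha-O(\gamma)}$, and the mean of $\sigma^2$ on $N$ is at least $p^{-O(\gamma)}$.

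{\it Step 3. Confining classes to cosets.} The set $X=\{v\ne0:\ \sigma(v)\ge p^{-1/4}\}$ is rational and admissible, and $|X|\le p^{\alpha+\gamma+1/4}$. Hence
\begin{equation}\label{cos}
|X\cap(z+N)|\le|X|/(p-1)\le p^{-1/2}|N|,\qquad z\notin N.
\end{equation}
Take $j=12d$ independent tuples in $\cT$. Call two points {\it linked} if they share a small class over each of these tuples. The expected number of linked pairs with difference in $N$ is $n\sum_N\sigma^j\ge p^{-O(\gamma)}n|N|$. The probability that some linked pair has difference outside $X\cup\{0\}$ is at most $n^2p^{-j/4}=1/n$.

We can therefore fix tuples for which no pair of the latter kind exists, and for which there is a set $B$ of density at least $p^{-O(\gamma)}$ such that each $x\in B$ is linked to at least $p^{-O(\gamma)}|N|$ points of $x+N$. A point outside $x+N$ linked to $x$ would be linked to all of them, contrary to~\eqref{cos}. So over the $j$ tuples taken together, the class of each $x\in B$ lies in $x+N$.

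{\it Step 4. The subspace $N$ is zero.} Suppose not. By Step~2 we have $|X\cap N|\ge p^{-O(\gamma)}|N|$, so $N$ is definable by Lemma~\ref{subspace} and~\eqref{cos}. By hypothesis, it contains a rigid line $L$. The set $\Sigma$ of points $x$ such that $c$ is not constant on $x+L$ has density at least $\rho(u)$ for $u\in L$, hence substantial. Choose $a\in V$ so that $B\cap(a+\Sigma)$ has density at least $p^{-O(\gamma)}$, and add parameters that define all points of $a+L$.

Let $x\in B\cap(a+\Sigma)$. For all $y$ in the class of $x$, the map $l\mapsto c(y-a+l)$ is the same nonconstant function on $L$. Such a function has no nonzero period, so the class meets each coset of $L$ at most once. Its size is thus at most $|N|/p\le p^{\alpha-1/2}$. This contradicts the choice of $\delta(1/2)$.

{\it Step 5. Separating all points.} By Steps~3 and~4, the set $B$ is rigid, and its density $\beta$ is at least $p^{-1/10}$. For $x\ne y$, the set $D=\{z:\ c(z-x)\ne c(z-y)\}$ has substantial density $\rho$. For random $g\in\Gamma$, the density of $gB\cap D$ has mean $\beta\rho$ and variance
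$$
\E_{t\ne0}\sum_{\xi\ne0}|\widehat{1_B}(t\xi)|^2\,|\widehat{1_D}(\xi)|^2\le\frac{\beta\rho}{p-1},
$$
where the transforms are normalized as averages. So $gB$ misses $D$ with probability at most $p^{-1/2}$. It follows that a union of $4d+1$ suitable images of $B$ meets $D$ for all $x\ne y$. This union is rigid, and each point of $V$ is determined by the colors joining it to the points of the union. Thus $V$ is rigid.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{alg}}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{half} and~\eqref{rho}, we have $\rho(v)\ge1/(2d)$ for all $v\ne0$. Let $U$ be a minimal subspace. The intersections of the basic sets of $\cA$ with $U$ generate an admissible S-ring. It is irrational, because a basic set $X$ containing a nonempty rational set meets every $tX$, and so is rational itself. By Corollary~\ref{irr} the subspace $U$ is rigid, and Theorem~\ref{crit} applies.
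\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
We follow the reduction to primitive sections used in \cite{P11}. Run the classical Weisfeiler--Leman algorithm on $T$ and $T'$, and reject if it distinguishes them. Up to isomorphism, the coloring obtained on $T$ is that of an antisymmetric S-ring over $V$.

By taking connected components, find a maximal chain of equivalence relations $e_0\subset\dots\subset e_m$ on $T$ that are unions of colors. The same colors give a chain on $T'$. Each class of $e_i$, taken modulo $e_{i-1}$, carries a colored quotient graph. In $T$ all these graphs are isomorphic to one graph $Q_i$, that of a primitive S-ring over an elementary abelian group of rank at most $d$. This S-ring is antisymmetric, since antisymmetry passes to restrictions and quotients \cite[Section~2]{P11}.

By Theorem~\ref{main} we can list, in polynomial time, the isomorphisms from $Q_i$ onto each of the corresponding quotients in $T$ and $T'$. If some list is empty, reject. Otherwise, choosing one isomorphism from each list identifies both vertex sets with $Q_1\times\dots\times Q_m$. Every isomorphism $T\to T'$ now belongs to the iterated wreath product of the groups $\operatorname{Aut}(Q_i)$. This group has odd order, and so is solvable. Whether a given solvable permutation group contains an isomorphism between two graphs can be decided in polynomial time \cite{BL}.
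\end{proof}

\section{Proof of Theorem~\ref{square}}

In this section $d=2$. We need two lemmas on lines.

\begin{lemma}\label{net}
Let $X\subset V\setminus\{0\}$ be admissible, and let $X\cup\{0\}$ be a union of $k$ lines through $0$, where $1\le k\le p/4$. Then the parallel class of each of these lines is a definable equivalence relation. If $k\ge3$, then $V$ is rigid.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the rational span of the indicators of all lines in the $k$ directions. It is the orthogonal complement of the $(-k)$-eigenspace of the Cayley graph of $X$. For $a-b\in X$, let $L$ be the line through $a$ and $b$, and let $B\supset L$ be the set of $z$ with $z-a,z-b\in X\cup\{0\}$. We claim that the functions in $\Lambda$ supported on $B$ are the multiples of $1_L$.

Let $\varphi$ be such a function with integer values. By Lemma~\ref{moments}, it has strength $p/2$ modulo $p$. Apart from $L$, there are $2k-2$ lines through $a$ or $b$ in our directions, and a point $z\in B\setminus L$ lies on two of them. The others, together with $L$, cover $B\setminus\{z\}$. Multiplying their equations shows that $\varphi(z)\equiv0$. Thus $\varphi\bmod p$ is supported on $L$.

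Represent the directions by $v_1,\dots,v_k$, where $v_1$ is parallel to $L$ and the rest are congruent modulo $\grp{v_1}$. Let $P_v$ be the translation by $v$. Then $\prod_i(P_{v_i}-1)\varphi=0$. Modulo $p$, the restriction of the left side to $L$ is $\pm(P_{v_1}-1)\varphi$, so $\varphi$ is congruent to a multiple of $1_L$. As in Theorem~\ref{core}, this proves the claim.

Consequently, $1_L$ spans the kernel of the sum of the orthogonal projections onto $\Lambda^\perp$ and onto the functions vanishing on $B$. The projection onto this kernel is a polynomial in that sum, and one polynomial serves for all $a,b$. Hence the relation ``$a-b\in X$ and $z$ lies on the line $ab$'' is definable. Lines are parallel if they are equal or disjoint, so the first statement follows.

Let $k\ge3$. Choose coordinates in which three of the classes are the level sets of $x_1$, $x_2$ and $x_1-x_2$, and name the points $(0,0)$ and $(0,1)$. The set of definable points is closed under intersecting lines of these classes through its points. From $(t,0)$ we obtain $(t,1)$ and then $(t-1,0)$. So this set contains the first axis, and hence all of~$V$.
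\end{proof}

\begin{lemma}\label{line}
If a definable line $L=\grp u$ is not rigid, then $\rho(u)\le2/p$.
\end{lemma}
\begin{proof}
By Corollary~\ref{irr}, every admissible function on $L$ is constant on $L\setminus\{0\}$. Let $D=X\cap(w+L)$, where $X$ is basic, $w\notin L$ and $0<|D|<p$. The convolutions $1_D*1_{-D}$ and $1_D*1_D*1_{-2D}$ are admissible on $L$, since they count paths of given colors through definable cosets. So for a character $\chi$ nontrivial on $L$, the numbers $\chi(D)\chi(-D)$ and $\chi(D)^2\chi(-2D)$ are integers. The first equals $\nu=|D|(p-|D|)/(p-1)$.

It follows that $\chi(D)^2=r\chi(2D)$ for a rational number $r$ with $r^2=\nu$. Thus $r\in\Z$, and the automorphism $\zeta\mapsto\zeta^2$ takes $\chi(D)/r$ to its square. Hence $\chi(D)/r$ is a root of unity, and $r$ divides $\chi(D)$ in $\Z[\zeta]$. But $\chi(D)$ is a sum of fewer than $p$ distinct powers of $\zeta$. Therefore $r=\pm1$, and $|D|$ is $1$ or $p-1$.

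Two such singletons $\{x\}$ and $\{y\}$ cannot lie in one coset, because then $\{x-y\}$ would be admissible. So $c$ is constant on each coset of $L$, apart from at most one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
Consider a vertex-transitive graph of order $p^2$. A Sylow $p$-subgroup of its automorphism group is transitive. A central element of order $p$ and an element moving its orbits generate a regular abelian subgroup. If this subgroup is cyclic, the WL-dimension is at most $3$ by \cite{P22}. Otherwise the classical Weisfeiler--Leman algorithm turns the graph into an S-ring over $V$. So it suffices to treat an S-ring $\cA$ over $V$, and we may assume that it has more than two basic sets.

First let $\rho(v)$ be substantial for all $v\ne0$. By Lemma~\ref{line} all definable lines are rigid. By Theorem~\ref{crit} and Corollary~\ref{irr}, we may thus assume that $V$ is minimal and that $\cA$ has a rational basic set other than $\{0\}$. This set or its complement in $V\setminus\{0\}$ is a set $X$ formed by $k\le(p+1)/2$ lines, and $k>p/4$ by Lemma~\ref{net}. A dual basic set either lies in the union of the $k$ annihilators of these lines or is disjoint from it. So Theorem~\ref{core} applies with $F=1_X-|X|/n$ and $\eps=1/5$, and $V$ is rigid.

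Now let $\rho(u)$ be negligible for some $u\ne0$, and put $L=\grp u$. We claim that, possibly after changing $L$, there is a rational admissible set $X\supset L\setminus\{0\}$ of negligible density, with $0\notin X$, such that
\begin{equation}\label{last}
\text{$c$ is constant on $(w+L)\setminus X$ for every $w\notin L$.}
\end{equation}
Indeed, $\rho$ is negligible on $L$, and the dilations permute the cosets other than $L$ transitively. So one color occupies all but a negligible part of each such coset. If $L$ is a union of basic sets, let $X$ consist of the remaining points of these cosets and of $L\setminus\{0\}$. Otherwise $c(v)$ spans $V$ for some $v\in L$. By~\eqref{rho}, some basic set then has a complement of negligible density. Let $X$ be this complement without $0$, and take for $L$ any line in $X\cup\{0\}$.

If $X$ is formed by at least three lines, then $V$ is rigid by Lemma~\ref{net}. Otherwise it is formed by $L$ alone or by $L$ and a line $L'$, and their parallel classes are definable. By~\eqref{last}, the coloring is assembled from two colored circulant graphs of order $p$, one on $L$ and one on $V/L$. With one line, it is their wreath product. With two lines, $V=L\oplus L'$ is a grid, and each coset of $L$ carries the same copy of the first graph. The color of a pair in different cosets depends only on the pair of cosets and on whether the two points lie in one coset of $L'$.

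Each of the two circulant graphs either has one color off the diagonal or is covered by Theorem~\ref{main} with $d=1$. So each is identified by a sentence with boundedly many variables. The assertion that there exist parameters giving the above decomposition into these two graphs is then such a sentence as well, and it identifies the colored graph of $\cA$.
\end{proof}

\end{document}
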